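\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fP}{\mathsf{P}}

\begin{document}
\title{Exact Limits of Remote Simulation and Information Transfer\\ in Indefinite Causal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An indefinite causal structure can let each of two parties simulate the output of a map whose input is held by the other. We determine exactly which pairs of maps can be simulated in this way. Each quantum channel $\Lambda$ has a background-noise coefficient $h(\Lambda)$, given by a harmonic mean of its Choi matrix. Two channels $\Lambda,\Gamma$ in opposite directions are carried by one bipartite process matrix if and only if $h(\Lambda)+h(\Gamma)\ge1$. It follows that the optimal success probability of remote simulation is $(n+2+\sqrt{n^2+4n-4})/4n$, both for $n$-valued classical messages and for $d$-dimensional quantum messages with $n=d^2$. We also show that the two directions of every bipartite process are dominated, in relative entropy, by erasure channels whose transmission probabilities sum to at most one. Hence the two Holevo capacities sum to at most $\log d$ for $d$-dimensional laboratories, which proves a bound suggested by Goswami and Costa. Moreover, the quantum and private capacities vanish in at least one direction.
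\end{abstract}

\section{Introduction}
\label{sec1}
General relativity makes causal relations dynamical, and quantum theory allows dynamical quantities to be indefinite. A theory of quantum gravity may therefore contain events that have no definite order \cite{hardy}. The process matrix formalism \cite{ocb} describes this possibility operationally: quantum theory holds inside each laboratory, and the laboratories are connected in any way that gives valid probabilities. Gyongyosi and Imre \cite{source} proposed to regard such an environment as an information resource, and as a background noise through which each party can simulate the output of the other. They called this remote simulation. They obtained the success probability $(2+\sqrt2)/4$ for one pair of qubit measurement channels, using the process of \cite{ocb}, and they modelled the connection between the parties by an anti-degradable channel.

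The closest earlier results are the following; for a review, see \cite{review}. Brukner \cite{brukner} proved that $(2+\sqrt2)/4$ is optimal in the binary game of \cite{ocb} for restricted operations. Liu and Chiribella \cite{liu} proved this for all operations and found the full trade-off curve of that game. They also gave a semidefinite program for the optimum of any single-trigger game with classical inputs and outputs. Ibnouhsein and Grinbaum \cite{ibn} rewrote the binary bound in terms of squared maximal correlations and proposed it as a principle. Santos et al.\ \cite{santos} gave a two-way constraint on exclusion probabilities. Entropic causal inequalities were developed by Miklin et al.\ \cite{miklin}. Goswami and Costa \cite{gc} proved that the two one-shot classical capacities of a causally separable process sum to at most $\log d$, and suggested that the bound might hold for all processes. Jia and Costa \cite{jia} showed that an equal mixture of the two orders has no quantum capacity.

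These works do not say which pairs of quantum channels an indefinite causal structure can carry. We answer this question in all finite dimensions and derive the resulting limits on information transfer. All results concern the bipartite process matrix model. We make no claim about which processes gravity realizes.

Our contributions are the following.
\begin{enumerate}
\item \textit{We give a necessary and sufficient condition for the remote simulation of an arbitrary pair of quantum channels, with an explicit process whenever it holds.}
\item \textit{We find the exact region of success probabilities for classical and quantum messages of all sizes.}
\item \textit{We prove that each direction of a process is dominated by an erasure channel, with arbitrary quantum side information.}
\item \textit{We prove the bound suggested in \cite{gc} for all bipartite processes, in the stronger form that allows joint decoding.}
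\item \textit{We show that no bipartite process has positive quantum or private capacity in both directions, although both directions can fail to be anti-degradable.}
\end{enumerate}

Section~\ref{sec2} proves the criterion, the optimal probabilities and the erasure bound. Section~\ref{sec3} treats capacities. Section~\ref{sec4} gives the example without anti-degradability, and Section~\ref{sec5} concludes. The Appendix collects the notation.

\section{Structure of Remote Simulation}
\label{sec2}
All systems are finite-dimensional, and logarithms are to base two. A channel is a completely positive (CP), trace-preserving map. The Choi matrix of a linear map is $J_{\cM}=\sum_{i,j}\kb ji\otimes\cM(\kb ji)$. The replacer channel of a state $\omega$ is $\cR_\omega(\rho)=\omega\Tr\rho$.

Alice applies a map $\cM:A_I\to A_O$ and Bob a map $\cN:B_I\to B_O$. A \emph{process} \cite{ocb} is an operator $W\ge0$ such that
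\[
W(\cM,\cN):=\Tr[W(J_{\cM}\otimes J_{\cN})]
\]
equals $1$ for all channels $\cM,\cN$. Shared entanglement can be included in $W$. The process is \emph{causally separable} if $W=qW_1+(1-q)W_2$ with $q\in[0,1]$, where Bob cannot signal to Alice in the process $W_1$, and Alice cannot signal to Bob in the process $W_2$.

Call a linear map \emph{null} if all its outputs are traceless. Every null map is a complex linear combination of differences of channels. Indeed, a small multiple of the real or imaginary part of its Choi matrix can be added to the Choi matrix of the completely depolarizing channel. Therefore
\begin{equation}\label{null}
W(\cM,\cN)=0\quad\text{if one argument is null and the other is null or trace-preserving.}
\end{equation}

To send a system $X$, Alice uses an encoding channel $\cE:XA_I\to A_O$. Write $\cE_\tau=\cE(\tau\otimes\cdot\,)$. By \eqref{null}, $W(\cE_\tau,\cN)$ depends on $\cN$ only through $\Tr\circ\,\cN$. This defines the \emph{induced channel} $\Lambda:X\to B_I$ by
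\begin{equation}\label{induced}
W(\cE_\tau,\cN)=\Tr\cN(\Lambda(\tau))\quad\text{for all operators $\tau$ and all linear maps $\cN$}.
\end{equation}
In the same way, an encoding $\cF:YB_I\to B_O$ induces a channel $Y\to A_I$.

We say that $W$ \emph{simulates} the channels $\Lambda:X\to B$ and $\Gamma:Y\to A$ if each of them is an induced channel, in the respective direction, followed by a decoding channel at the receiver. The process is the same for both directions, and the parties choose their operations according to who is sending.

To define the coefficient, consider \emph{row operators} $G=\sum_j\bra j\otimes G_j$ from $XB$ to $B$, where the $G_j$ are operators on $B$. For a state $\omega$ on $B$, define the Hermitian forms
\[
\fS_\Lambda(G)=\Tr GJ_\Lambda G^\dag=\sum_{i,j}\Tr G_j\Lambda(\kb ji)G_i^\dag,
\qquad
\fP_\omega(G)=\sum_j|\Tr G_j\omega|^2 .
\]
The \emph{background-noise coefficient} of $\Lambda$ is
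\begin{equation}\label{defh}
h(\Lambda)=\max\{h\ge0:\ \fS_\Lambda\ge h\,\fP_\omega\text{ for some state }\omega\}.
\end{equation}
The choice $G=\bra j\otimes\one$ shows that $h(\Lambda)\le1$. For comparison, the Doeblin coefficient \cite{doeblin,george}, in its version with a positive output operator, is
\[
\delta(\Lambda)=\max\{\delta\ge0:\ \Lambda-\delta\cR_\omega\text{ is CP for some state }\omega\}.
\]
The Cauchy--Schwarz inequality gives $\fS_{\cR_\omega}\ge\fP_\omega$, so $\delta(\Lambda)\le h(\Lambda)$.

\begin{lemma}\label{lem1}
(Properties of the coefficient). The function $h$ is concave, upper semicontinuous, and invariant under unitaries on the input and output. If $J_\Lambda$ is invertible and $T_\tau=\Tr_X[(\tau\otimes\one)J_\Lambda^{-1}]$, then, with minima over states,
\begin{equation}\label{formula}
\frac1{h(\Lambda)}=\min_\omega\big\|\Tr_B[(\one\otimes\omega)J_\Lambda^{-1}(\one\otimes\omega)]\big\|_\infty,
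\qquad
h(\Lambda)=\min_\tau\Tr T_\tau^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The triples $(\Lambda,h,\omega)$ that satisfy the inequality in \eqref{defh} form a compact set, which gives upper semicontinuity. Unitary invariance follows by a change of the variable $G$. Concavity follows from the linearity of $\fS_\Lambda$ in $\Lambda$ and from $a\fP_\omega+b\fP_{\omega'}\ge(a+b)\fP_{(a\omega+b\omega')/(a+b)}$ for $a,b>0$.

Next, $\fP_\omega(G)$ is the maximum of $|\Tr GZ|^2$ over $Z=\ket\psi\otimes\omega$ with $\psi$ a unit vector. We have $|\Tr GZ|^2\le\fS_\Lambda(G)\Tr Z^\dag J_\Lambda^{-1}Z$, with equality at $G=Z^\dag J_\Lambda^{-1}$. This proves the first formula, which can be written as $1/h(\Lambda)=\min_\omega\max_\tau\Tr\omega T_\tau\omega$. The objective is convex in $\omega$ and linear in $\tau$, so the minimax theorem applies. Finally, $1=(\Tr\omega)^2\le\Tr(\omega T_\tau\omega)\Tr T_\tau^{-1}$, with equality for $\omega\propto T_\tau^{-1}$.
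\end{proof}

Thus $-\log h(\Lambda)$ is the geometric R\'enyi channel divergence of order two \cite{fang} from the closest replacer to $\Lambda$.

\begin{theorem}\label{thm1}
(Criterion for remote simulation). Let $\Lambda:X\to B$ and $\Gamma:Y\to A$ be channels. Some process simulates both if and only if
\begin{equation}\label{main}
h(\Lambda)+h(\Gamma)\ge1 .
\end{equation}
In that case one can take $A_I=A$, $A_O=XA$, $B_I=B$ and $B_O=YB$. Some causally separable process simulates both if and only if $\delta(\Lambda)+\delta(\Gamma)\ge1$.
\end{theorem}
\begin{proof}
\emph{Necessity.} We represent the two directions by orthogonal vectors and apply Bessel's inequality.

Decoders can be absorbed into the process, so we may assume that $\Lambda$ and $\Gamma$ are induced channels. We may also assume that their Choi matrices are invertible. For this, add a little depolarizing noise to the decoders before absorbing them, and remove it at the end by upper semicontinuity.

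Let $\tau=\sum_k\kb{\chi_k}{\chi_k}$ attain the second minimum in \eqref{formula}. Define the row operators
\[
x^k=\bra{\chi_k}\otimes\one_B,\qquad G^k=x^k-T_\tau^{-1}x^kJ_\Lambda^{-1}.
\]
The components $x^k_j$ are scalars. We have $\sum_kx^kx^{k\dag}=\one$, $\sum_kx^kJ_\Lambda^{-1}x^{k\dag}=T_\tau$ and $\sum_k\Tr x^kJ_\Lambda x^{k\dag}=1$. Hence
\begin{equation}\label{witness}
\sum_kG^kx^{k\dag}=0,\qquad
\sum_k\Tr G^kJ_\Lambda x^{k\dag}=\sum_k\Tr G^kJ_\Lambda G^{k\dag}=1-h(\Lambda).
\end{equation}
Define row operators $y^l,H^l$ from $YA$ to $A$ in the same way for $\Gamma$.

Write the Kraus operators of the two encodings as $\sum_j\bra j\otimes E_{ej}$ and $\sum_m\bra m\otimes F_{fm}$, and let $\kket K=\sum_i\ket i\otimes K\ket i$. For row operators $G:XB\to B$ and $H:YA\to A$, put
\[
u(G,H)=\bigoplus_{e,f}\ \sum_{j,m}W^{1/2}\big(\kket{E_{ej}H_m}\otimes\kket{F_{fm}G_j}\big).
\]
The inner products of these vectors are
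\begin{equation}\label{gram}
\langle u(G',H'),u(G,H)\rangle=\sum_{i,j,m,n}W\Big(\cE_{\kb ji}(H_m\,\cdot\,H_n'^{\dag}),\ \cF_{\kb mn}(G_j\,\cdot\,G_i'^{\dag})\Big).
\end{equation}
Set $H=H'=y^l$ and sum over $l$. The operator $\sum_{l,m,n}y^l_m\overline{y^l_n}\kb mn$ is a state, so \eqref{induced} gives
\[
\sum_l\langle u(G',y^l),u(G,y^l)\rangle=\Tr GJ_\Lambda G'^\dag .
\]
Symmetrically, $\sum_k\langle u(x^k,H'),u(x^k,H)\rangle=\Tr HJ_\Gamma H'^\dag$. By \eqref{witness}, the vectors
\[
z=\bigoplus_{k,l}u(x^k,y^l),\qquad a=\bigoplus_{k,l}u(x^k,H^l),\qquad b=\bigoplus_{k,l}u(G^k,y^l)
\]
therefore satisfy
\[
\|z\|=1,\qquad\langle z,a\rangle=\|a\|^2=1-h(\Gamma),\qquad\langle z,b\rangle=\|b\|^2=1-h(\Lambda).
\]

We claim that $a\perp b$. By \eqref{gram},
\[
\langle a,b\rangle=\sum_{k,l,i,j,m,n}\overline{x^k_i}\,y^l_m\ W\Big(\cE_{\kb ji}(\,\cdot\,H_n^{l\dag}),\ \cF_{\kb mn}(G^k_j\,\cdot\,)\Big).
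\]
Fix any channels $\cM_0,\cN_0$, and write $\cE_{\kb ji}=\delta_{ij}\cM_0+\cM_{ji}$ and $\cF_{\kb mn}=\delta_{mn}\cN_0+\cN_{mn}$. The maps $\cM_{ji}$ and $\cN_{mn}$ are null. The terms containing $\cM_0$ sum to zero, since $\sum_{k,j}\overline{x^k_j}G^k_j=0$ by \eqref{witness}. Among the other terms, those containing $\cN_0$ sum to zero, since $\sum_{l,n}y^l_nH_n^{l\dag}=0$. In every remaining term both arguments of $W$ are null, so the term vanishes by \eqref{null}. This proves the claim, and
\[
0\le\|z-a-b\|^2=h(\Lambda)+h(\Gamma)-1 .
\]

\emph{Sufficiency.} Let $\fS_\Lambda\ge h_1\fP_\beta$ and $\fS_\Gamma\ge h_2\fP_\alpha$, with states $\alpha,\beta$ and $h_1+h_2\ge1$. Take the systems named in the theorem. The parties' Kraus operators then have the forms $K=\sum_j\ket j\otimes K_j$ and $L=\sum_m\ket m\otimes L_m$, with $K_j$ acting on $A$ and $L_m$ on $B$. The assignment
\[
\kket K\otimes\kket L\ \longmapsto\ \sum_{j,m}(\bra j\otimes L_m)\otimes(\bra m\otimes K_j)
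\]
extends to a linear isomorphism onto the tensor product of the two spaces of row operators. Through it, define $W$ as the Hermitian form
\begin{equation}\label{process}
W=\fS_{\cR_\beta}\otimes\fS_{\cR_\alpha}+(\fS_\Lambda-\fS_{\cR_\beta})\otimes\fP_\alpha+\fP_\beta\otimes(\fS_\Gamma-\fS_{\cR_\alpha}).
\end{equation}
It is positive, because it equals a sum of tensor products of positive forms:
\begin{align*}
W={}&(\fS_{\cR_\beta}-\fP_\beta)\otimes(\fS_{\cR_\alpha}-\fP_\alpha)+(\fS_\Lambda-h_1\fP_\beta)\otimes\fP_\alpha\\
&+\fP_\beta\otimes(\fS_\Gamma-h_2\fP_\alpha)+(h_1+h_2-1)\,\fP_\beta\otimes\fP_\alpha .
\end{align*}
For a CP map $\cM$ with Kraus operators $K^e$, put $\tau_{\cM}=\sum_{e,i,j}\Tr(K^e_j\alpha)\overline{\Tr(K^e_i\alpha)}\,\kb ji$. Define $\tau_{\cN}$ likewise, using $\beta$. Summing \eqref{process} over Kraus operators gives
\[
W(\cM,\cN)=\Tr\cM(\alpha)\Tr\cN(\beta)+\Tr\cN\big((\Lambda-\cR_\beta)(\tau_{\cM})\big)+\Tr\cM\big((\Gamma-\cR_\alpha)(\tau_{\cN})\big).
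\]
The second term vanishes when $\cN$ is a channel, and the third when $\cM$ is a channel. Hence $W$ is a process.

Let $\cE$ be the identity channel on $XA$. For a state $\tau$, the map $\cM=\cE_\tau$ is a channel with $\tau_{\cM}=\tau$. Thus $W(\cE_\tau,\cN)=\Tr\cN(\Lambda(\tau))$, and the induced channel is $\Lambda$. Symmetrically, Bob's identity encoding induces $\Gamma$.

\emph{Causally separable processes.} Let $W=qW_1+(1-q)W_2$. The process $W_2$ induces only replacers from Alice to Bob, so $\delta(\Lambda)\ge1-q$. Likewise $\delta(\Gamma)\ge q$. Conversely, if $\delta(\Lambda)+\delta(\Gamma)\ge1$, we can write $\Lambda=q\Lambda'+(1-q)\cR_\beta$ and $\Gamma=(1-q)\Gamma'+q\cR_\alpha$ with channels $\Lambda',\Gamma'$. Let $W_1$ give $\alpha$ to Alice and pass her output to Bob through $\Lambda'$. Let $W_2$ give $\beta$ to Bob and pass his output to Alice through $\Gamma'$. Their mixture simulates the pair.
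\end{proof}

We now apply the criterion to the success probability of remote simulation. A \emph{message of size $n\ge2$} is either a uniformly distributed classical variable with $n$ values, or a $d$-dimensional quantum system with $n=d^2$. The \emph{score} of a channel is the probability of a correct output in the first case, and the entanglement fidelity with a maximally entangled input in the second.

\begin{theorem}\label{thm2}
(Optimal probability of remote simulation). Let Alice and Bob have messages of sizes $n_1$ and $n_2$. Scores $p_i\in[1/n_i,1]$ are attainable with one process if and only if
\begin{equation}\label{region}
\Big(p_1-\frac1{n_1}\Big)\Big(p_2-\frac1{n_2}\Big)\le\sqrt{p_1(1-p_1)\,p_2(1-p_2)} .
\end{equation}
For $n_1=n_2=n$, the maximum of $(p_1+p_2)/2$ is attained with $p_1=p_2$ and equals
\begin{equation}\label{pstar}
p^*(n)=\frac{n+2+\sqrt{n^2+4n-4}}{4n}.
\end{equation}
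For causally separable processes the maximum is $(n+1)/2n$, which is strictly smaller.
\end{theorem}
\begin{proof}
Regard a classical channel as a quantum channel that measures and prepares in a fixed basis. Twirl a channel of score $p$ over all permutations in the classical case, or over all unitaries in the quantum case. The result is the symmetric or depolarizing channel $\Delta_{n,p}$ with the same score. By Lemma~\ref{lem1}, twirling does not decrease $h$. By Theorem~\ref{thm1}, the scores are therefore attainable exactly when $h(\Delta_{n_1,p_1})+h(\Delta_{n_2,p_2})\ge1$.

Let $0<p<1$. Let $J$ be the Choi matrix of $\Delta_{n,p}$, and let $r$ be its input and output dimension. Both partial traces of $J^{-1}$ are multiples of the identity. Inserting maximally mixed states in the two formulas \eqref{formula} gives matching lower and upper bounds, so $h=r^3/\Tr J^{-1}$.

In the classical case $r=n$, and $J$ has eigenvalues $p$ and $(1-p)/(n-1)$, with multiplicities $n$ and $n(n-1)$. In the quantum case $r=d$, and the eigenvalues are $dp$ and $d(1-p)/(n-1)$, with multiplicities $1$ and $n-1$. In both cases
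\begin{equation}\label{hn}
h(\Delta_{n,p})=\frac{n^2}{\frac1p+\frac{(n-1)^2}{1-p}}=\frac{p(1-p)}{p(1-p)+(p-1/n)^2}.
\end{equation}
The last expression also holds at $p=1$, because $h$ is concave and nonnegative.

The condition $h_1+h_2\ge1$ is equivalent to $h_1h_2\ge(1-h_1)(1-h_2)$, which by \eqref{hn} is \eqref{region}. For equal sizes, concavity shows that the mean score $p$ satisfies $h(\Delta_{n,p})\ge\frac12$. This says $(p-1/n)^2\le p(1-p)$. The largest solution is \eqref{pstar}, and $p_1=p_2=p^*(n)$ satisfies \eqref{region}.

A replacer has score $1/n$. A causally separable process thus has $p_1\le q+(1-q)/n$ and $p_2\le1-q+q/n$. A noiseless channel in one direction attains the resulting bound.
\end{proof}

A channel of the form $p\,\id+(1-p)\Lambda'$ has score at least $p$, and $\Delta_{n,p}$ has this form. So $p^*(n)$ is also the largest probability with which the message can be reproduced exactly in each direction, which is the form of success considered in \cite{source}. For bits, $p^*(2)=(2+\sqrt2)/4$, and \eqref{region} is the circle found in \cite{liu}. For qubits the optimum is $p^*(4)=(3+\sqrt7)/8\approx0.706$, against $5/8$ for causally separable processes. The binary value therefore does not extend to unknown quantum states.

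The next theorem explains in what sense $h$ measures noise. We write $D$ for the quantum relative entropy and omit identity maps on a reference system $R$.

\begin{theorem}\label{thm3}
(Erasure structure of the background noise). Let $\lambda\in[0,1]$ and $h(\Lambda)\ge1-\lambda$. For every system $R$ and all states $\rho,\sigma$ on $RX$,
\begin{equation}\label{erasure}
D(\Lambda(\rho)\|\Lambda(\sigma))\le\lambda D(\rho\|\sigma)+(1-\lambda)D(\rho_R\|\sigma_R).
\end{equation}
The right side is the relative entropy after the erasure channel with transmission probability $\lambda$.
\end{theorem}
\begin{proof}
We may assume that $\rho$ and $\sigma$ have full rank. The general case follows by mixing both with the maximally mixed state, using joint convexity and lower semicontinuity of $D$. We may then assume $\lambda>0$ by continuity. Choose $\omega$ with $\fS_\Lambda\ge(1-\lambda)\fP_\omega$.

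For a row operator $G$, put $w_i=\sum_j\Tr G_j\Lambda(\kb ji)-(1-\lambda)\Tr G_i\omega$. Apply the inequality to the components $G_j-c_j\one$, with $c_j\in\mathbb C$. This gives
\[
\fS_\Lambda(G)-(1-\lambda)\fP_\omega(G)-2\,\mathrm{Re}\langle c,w\rangle+\lambda\|c\|^2\ge0 .
\]
With $c=w/\lambda$ we obtain
\begin{equation}\label{square}
\fS_\Lambda(G)\ge\|w\|^2/\lambda+(1-\lambda)\fP_\omega(G).
\end{equation}

Let $\Lambda^*$ be the adjoint map. For an operator $O$ on $RB$, define
\[
Z(O)=\Tr_B[O(\one\otimes\omega)],\qquad V(O)=\lambda^{-1}\big[\Lambda^*(O)-(1-\lambda)Z(O)\otimes\one_X\big].
\]
Take a vector $\ket\xi=\sum_j\ket{\xi_j}\otimes\ket j$ in $RX$ and a basis vector $\ket r$ of $R$, and set $G_j=\bra rO\ket{\xi_j}$. Then $w_i=\lambda\bra{r,i}V(O)\ket\xi$ and $\Tr G_j\omega=\bra rZ(O)\ket{\xi_j}$. Summing \eqref{square} over $r$, for every $\xi$, proves
\begin{equation}\label{schwarz}
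\Lambda^*(O^\dag O)\ge\lambda V(O)^\dag V(O)+(1-\lambda)Z(O)^\dag Z(O)\otimes\one_X .
\end{equation}
Since $V$ and $Z$ preserve adjoints, the same holds with all products reversed.

For $0<t<1$, a state $\nu$ and a Hermitian operator $\eta$, put
\[
g_t(\nu,\eta)=\sup_O\big\{2\,\mathrm{Re}\Tr\eta O-t\Tr\nu O^\dag O-(1-t)\Tr\nu OO^\dag\big\}.
\]
Use \eqref{schwarz} in the quadratic terms and $\Lambda^*(O)=\lambda V(O)+(1-\lambda)Z(O)\otimes\one$ in the linear term. Then
\begin{equation}\label{metric}
g_t(\Lambda(\nu),\Lambda(\eta))\le\lambda g_t(\nu,\eta)+(1-\lambda)g_t(\nu_R,\eta_R).
\end{equation}

If $\eta$ is supported in the support of $\nu$, then in an eigenbasis of $\nu$ on that support, $g_t=\sum_{i,j}|\eta_{ij}|^2/(t\nu_j+(1-t)\nu_i)$. Its integral over $t$ is $\sum_{i,j}|\eta_{ij}|^2(\ln\nu_i-\ln\nu_j)/(\nu_i-\nu_j)$, the second derivative of $\Tr\nu\ln\nu$ in the direction $\eta$. For states with equal supports, Taylor's formula therefore gives
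\[
(\ln2)\,D(\rho\|\sigma)=\int_0^1\!\!\int_0^1(1-s)\,g_t\big(\sigma+s(\rho-\sigma),\,\rho-\sigma\big)\,dt\,ds .
\]
Each of the three pairs of states in \eqref{erasure} has equal supports. Integrating \eqref{metric} completes the proof.
\end{proof}

Inequality \eqref{erasure} is a complete less-noisy comparison in the sense of \cite{hrs}. The passage from an operator inequality such as \eqref{schwarz} to this kind of comparison uses the monotone metrics of \cite{lr}, and is closely related to the method of Zhu and Wang \cite{zhu}; see also \cite{hirche}. With $\delta$ in place of $h$, the bound follows from convexity alone \cite{doeblin,cond}. That version would not suffice here, since by Theorem~\ref{thm1} the Doeblin coefficients sum to at least one only for pairs that a causally separable process can simulate.

\section{Information Transfer of Indefinite Causal Structures}
\label{sec3}
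To bound the Holevo capacity in terms of the receiver's dimension, we need a geometric lemma. Its proof adapts the standard argument on analytic centres for hyperbolic polynomials \cite{guler}.

\begin{lemma}\label{lem2}
(Reflection of output states). Let $\omega$ be a state in dimension $d\ge2$, and let $0\le h<1$. Let $\mathcal K$ be the set of states $\rho$ with $\Tr O\rho O^\dag\ge h|\Tr O\omega|^2$ for all operators $O$. There is a state $\mu$ such that $(d\mu-\rho)/(d-1)\in\mathcal K$ for every $\rho\in\mathcal K$.
\end{lemma}
\begin{proof}
For Hermitian $\rho$ of trace one, let $L(\rho)$ be the operator of the form $O\mapsto\Tr O\rho O^\dag-h|\Tr O\omega|^2$ in the Hilbert--Schmidt inner product. Then $\mathcal K=\{L(\rho)\ge0\}$ is compact and convex. The relatively open set $\mathcal K^\circ=\{L(\rho)>0\}$ contains $h\omega+(1-h)\one/d$. The determinant formula for a rank-one perturbation gives
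\[
\det L(\rho)=(\det\rho)^{d-1}f(\rho),\qquad f(\rho)=\det\rho-h\Tr(\omega^2\,\mathrm{adj}\,\rho),
\]
where $\mathrm{adj}$ is the adjugate. Hence $f>0$ on $\mathcal K^\circ$. On $\mathcal K\setminus\mathcal K^\circ$ we have $f\le0$: use the first identity if $\rho$ is invertible, and the second if it is singular. So $f$ attains its maximum over $\mathcal K$ at some $\mu\in\mathcal K^\circ$.

Fix $\rho\in\mathcal K$ and put $\rho_t=\mu+t(\rho-\mu)$. Since $L(\mu)>0$, the polynomial $\det L(\rho_t)$ has only real roots. The same holds for its factor $f(\rho_t)$, which has degree at most $d$. Thus
\[
f(\rho_t)=f(\mu)\prod_{i=1}^d(1-t\theta_i)
\]
with real $\theta_i$, some of which may be zero. Maximality at $t=0$ gives $\sum_i\theta_i=0$. Since $\rho_t\in\mathcal K^\circ$ for $0\le t<1$, every $\theta_i\le1$. It follows that every $\theta_i\ge-(d-1)$.

Therefore $f(\rho_t)>0$ for $-1/(d-1)<t\le0$. On this interval $\rho_t$ cannot leave $\mathcal K^\circ$, because $f\le0$ at a first exit point. As $\mathcal K$ is closed, it contains $\rho_{-1/(d-1)}=(d\mu-\rho)/(d-1)$.
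\end{proof}

For a process $W$, let $\lambda_\to$ be the supremum of $1-h(\Lambda)$ over all channels that it simulates from Alice to Bob. Define $\lambda_\leftarrow$ in the same way for the other direction. We write $\chi$, $C$, $C_{\rm EA}$, $P$ and $Q$ for the Holevo, classical, entanglement-assisted classical, private and quantum capacities, and use their standard entropic formulas \cite{wilde}. As in \cite{jia,gc}, capacities of a process refer to its induced channels. In particular, the sender does not keep the input of her laboratory for a later use of the process.

\begin{theorem}\label{thm4}
(Information transfer of a process). Every process satisfies $\lambda_\to+\lambda_\leftarrow\le1$. Every channel $\Lambda:X\to B$ that it simulates from Alice to Bob satisfies:
\begin{enumerate}
\item[(a)] $I(U:B)\le\lambda_\to H(U)$ for every classical variable $U$ encoded in $X$;
\item[(b)] $\chi(\Lambda)\le\lambda_\to\log d_{B_I}$;
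\item[(c)] $C_{\rm EA}(\Lambda)\le2\lambda_\to\log d_{A_O}$;
\item[(d)] $C(\Lambda)\le\lambda_\to\log d_X$ and $Q(\Lambda)\le P(\Lambda)\le\max\{0,2\lambda_\to-1\}\log d_X$.
\end{enumerate}
The corresponding bounds with $\lambda_\leftarrow$ hold from Bob to Alice.
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm1}. Put $\lambda=\lambda_\to$.

(a) Apply \eqref{erasure} to $\rho_{UX}$ and $\rho_U\otimes\rho_X$, with $R=U$. This gives $I(U:B)\le\lambda I(U:X)\le\lambda H(U)$.

(b) By data processing we may omit the decoder. Let $d=d_{B_I}$. We may assume $d\ge2$, and by (a) also $\lambda>0$. Choose $\omega$ with $\fS_\Lambda\ge(1-\lambda)\fP_\omega$, and take $\mathcal K$ and $\mu$ from Lemma~\ref{lem2} with $h=1-\lambda$. The choice $G_j=\psi_jO$ shows that $\Lambda(\kb\psi\psi)\in\mathcal K$ for all unit vectors $\psi$. By convexity, every output $\rho$ of $\Lambda$ lies in $\mathcal K$.

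Let $\Theta$ be the channel that reads a classical bit and prepares $\rho$ or $(d\mu-\rho)/(d-1)$. Both states lie in $\mathcal K$, so $h(\Theta)\ge1-\lambda$. The channel maps the distributions $(1,0)$ and $(1/d,1-1/d)$ to $\rho$ and $\mu$. Theorem~\ref{thm3} gives $D(\rho\|\mu)\le\lambda\log d$. The state $\mu$ does not depend on $\rho$, and $\chi(\Lambda)$ is at most the supremum of $D(\rho\|\mu)$ over the outputs.

(c) Again omit the decoder, and let $d=d_{A_O}$. Extend the encoding by a classical input with $d^2$ values, which selects a Weyl unitary to be applied to $A_O$. Let the value $0$ select the identity. The new induced channel $\Lambda'$ satisfies $h(\Lambda')\ge1-\lambda$ and $\Lambda'(\tau\otimes\kb00)=\Lambda(\tau)$. A uniform value completely depolarizes $A_O$, so $\Lambda'(\tau\otimes\one/d^2)=\mu'\Tr\tau$ for a fixed state $\mu'$. Apply \eqref{erasure} to $\rho_{RX}\otimes\kb00$ and $\rho_{RX}\otimes\one/d^2$. We get
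\[
I(R:B)\le D(\Lambda(\rho_{RX})\|\rho_R\otimes\mu')\le\lambda\log d^2 .
\]
The maximum of the left side is $C_{\rm EA}(\Lambda)$.

(d) Consider $N$ uses of $\Lambda$. Let $U$ be classical, and let $R$ purify the input state on $UX^N$. Replace the channels one at a time by erasure channels with transmission probability $\lambda$. By Theorem~\ref{thm3}, with the other systems as the reference, neither $I(U:B^N)$ nor $I(U:RB^N)$ decreases. For the environment $E^N$, purity gives $I(U:E^N)=2H(U)-I(U:RB^N)$, so this quantity does not increase.

Thus $I(U:B^N)$ and $I(U:B^N)-I(U:E^N)$ are bounded by their values for the erasure channel. Its classical and private capacities are $\lambda\log d_X$ and $\max\{0,2\lambda-1\}\log d_X$ \cite{bds,smith}. Together with $Q\le P$, this proves (d).
\end{proof}

We note three consequences. First, the Holevo capacities of every process, optimized separately in the two directions, satisfy
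\begin{equation}\label{gcbound}
\frac{\chi_\to}{\log d_{B_I}}+\frac{\chi_\leftarrow}{\log d_{A_I}}\le1\qquad(d_{A_I},d_{B_I}\ge2).
\end{equation}
The one-shot capacities of \cite{gc} are at most the Holevo capacities, so this proves the bound suggested there.

Second, let both parties send and receive in the same run, using arbitrary instruments chosen by classical inputs $U_A,U_B$, with outcomes $O_A,O_B$. Given $U_B$, the outcome $O_B$ is by \eqref{induced} a measurement on the output of an induced channel. Part (a) and its mirror image give the entropic causal inequality
\[
\frac{I(U_A:O_B|U_B)}{H(U_A|U_B)}+\frac{I(U_B:O_A|U_A)}{H(U_B|U_A)}\le1
\]
for every process, whenever the denominators are nonzero.

Third, one of $\lambda_\to,\lambda_\leftarrow$ is at most $\frac12$. In that direction, every induced channel has zero quantum and private capacity.

The constants in Theorem~\ref{thm4} cannot be improved. Consider the process that passes a $d$-dimensional system from Alice to Bob with probability $\lambda$, and from Bob to Alice otherwise, and gives an erasure flag to the party who acts first. It attains (a), (c) and (d) in both directions. A noiseless channel in one direction attains (b).

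\section{Remote Simulation without Anti-Degradability}
\label{sec4}
The channel model of \cite{source} is anti-degradable, which forces zero quantum capacity. One might therefore expect that every process is anti-degradable in at least one direction. The following example shows that this is false.

Let $X$ be a qubit, and let $\Delta_{2,2/3}$ measure it in the computational basis and report the outcome correctly with probability $\frac23$. Define a channel with two orthogonal output blocks,
\[
\Lambda=\tfrac7{16}\,\id\ \oplus\ \tfrac9{16}\,\Delta_{2,2/3}.
\]
By \eqref{hn}, $h(\Delta_{2,2/3})=\frac89$. Embedding the output in a larger space does not decrease $h$, so concavity gives $h(\Lambda)\ge\frac12$. The process \eqref{process} therefore simulates $\Lambda$ in both directions. The proof of Theorem~\ref{thm4}(d), with $\lambda=\frac12$, gives $Q(\Lambda)=P(\Lambda)=0$.

Suppose that $\Lambda$ were anti-degradable. Then some channel $X\to B_1B_2$ would have both marginals equal to $\Lambda$. Measure which block each output lies in. The identity channel has a Choi matrix of rank one. So every branch in which one output lies in the identity block has the form $\rho\mapsto c\,\rho\otimes\sigma$, with a constant $c$ and a fixed state $\sigma$ of the other output.

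The two outputs can therefore never both lie in the identity block. Each of the two mixed branches has probability $\frac7{16}$, which leaves probability $\frac18$ for the branch in which both outputs are classical. Only in that branch can the classical block of $B_2$ depend on the input. The probability that $B_2$ shows the classical value $0$ thus changes by at most $\frac18$ between the inputs $\ket0$ and $\ket1$. For $\Lambda$ it changes by $\frac9{16}\cdot\frac13=\frac3{16}$, a contradiction.

The existence of zero-capacity channels outside the anti-degradable and positive-partial-transpose classes was shown by Zhu and Wang \cite{zhu}. The purpose of the present example is to show that the one-way limit on quantum communication in Theorem~\ref{thm4} cannot be derived from anti-degradability.

\section{Conclusions}
\label{sec5}
The single inequality $h(\Lambda)+h(\Gamma)\ge1$ decides whether a bipartite causal structure can simulate two given channels in opposite directions. Causally separable processes obey the same criterion with the Doeblin coefficient, so the gap between the two coefficients accounts for the whole advantage of indefinite order in this task. That advantage raises the success probability for classical and quantum messages of every size. Nevertheless, every process obeys the capacity bounds of Theorem~\ref{thm4}, whose constants are already attained by causally separable processes.

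Two related questions are not settled here. Our construction lets the parties know who is sending, so it does not determine the best probability that both guess correctly in the same run \cite{liu,boghiu}. We also have not proved \eqref{gcbound} for the regularized classical capacity, for which Theorem~\ref{thm4} gives only the bounds (c) and (d).

\appendix
\section{Appendix}
\subsection{Abbreviations}
\begin{description}
\item[CP] Completely positive
\item[EA] Entanglement-assisted
\end{description}

\subsection{Notations}
\begin{center}
\begin{tabular}{|l|p{4.3in}|}
\hline
\textit{Notation}&\textit{Description}\\\hline
$W$&Bipartite process on $A_IA_OB_IB_O$.\\\hline
$\cE,\cF$&Encodings of Alice and Bob.\\\hline
$\Lambda,\Gamma$&Simulated channels from Alice to Bob and from Bob to Alice.\\\hline
$J_\Lambda$, $\cR_\omega$&Choi matrix of $\Lambda$; replacer channel with output $\omega$.\\\hline
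$\fS_\Lambda,\fP_\omega$&Hermitian forms on row operators.\\\hline
$h,\delta$&Background-noise and Doeblin coefficients.\\\hline
$\Delta_{n,p}$&Symmetric or depolarizing channel with message size $n$ and score $p$.\\\hline
$\lambda_\to,\lambda_\leftarrow$&Suprema of $1-h$ in the two directions of a process.\\\hline
$D,I,H$&Relative entropy, mutual information and Shannon entropy.\\\hline
$\chi,C,C_{\rm EA},P,Q$&Holevo, classical, entanglement-assisted, private and quantum capacities.\\\hline
\end{tabular}
\end{center}

\end{document}
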